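\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[top=30mm, bottom=30mm, left=25mm, right=25mm]{geometry}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\bun}{\mrm{Bun}}
\newcommand{\km}{\mrm{KM}}
\newcommand{\Deg}{{\mf{D}\mrm{eg}}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{subsection}

\title{On minimal degenerations of principal bundles on an elliptic curve}
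\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singularities of the unstable locus in the stack $\mathrm{Bun}_G$ of principal bundles on an elliptic curve $E$ are known along the subregular strata, by work of Helmke and Slodowy, Grojnowski and Shepherd-Barron, and Davis. In this paper, we determine the singularity of the closure of any Harder-Narasimhan stratum along any adjacent stratum, for every complex reductive group $G$ and every degree. This is the elliptic counterpart of the Kraft-Procesi classification of minimal degenerations of nilpotent orbits. The answer is uniform: a general transversal slice is a wedge of copies of a normal cone over the quotient of $E^g$ by a reflection group. We compute the number of copies, the group and the polarisation in all cases. Among the polarisations are the intersection forms of the minimal resolutions of all quotient surface singularities; the du Val singularities give back the weighted projective spaces of Looijenga and Friedman-Morgan.
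\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The nilpotent cone of a complex simple Lie algebra is a finite union of adjoint orbits. Two orbits that are adjacent in the closure order form a \emph{minimal degeneration}, and a transversal slice to the smaller orbit meets the closure of the larger one in an isolated singularity. For the regular and subregular orbits, E.~Brieskorn \cite{Bri70} and P.~Slodowy \cite{Slo} showed that this is a du Val singularity. The other minimal degenerations were determined by H.~Kraft and C.~Procesi \cite{KP81, KP82} in the classical types, and by B.~Fu, D.~Juteau, P.~Levy and E.~Sommers \cite{FJLS} in the exceptional types (in a few cases up to normalisation).

In elliptic Springer theory, one replaces the Lie algebra with the stack $\bun_G$ of principal $G$-bundles on an elliptic curve $E$, and the nilpotent cone with the locus of unstable bundles. The Harder-Narasimhan strata $\mc{S}_\mu \subseteq \bun_G$, indexed by certain dominant rational coweights $\mu$, then take the place of the orbits. R.~Friedman and J.~Morgan \cite{FMa} proved that the closure of $\mc{S}_\nu$ is the union of the $\mc{S}_\mu$ with $\mu \geq \nu$. So there is again a notion of minimal degeneration $\nu < \mu$, and each simple group now has infinitely many of them.

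The singularities have been worked out at the top of this partial order. When $\mc{S}_\nu$ is the semistable locus, Friedman and Morgan \cite{FMb} identified the slice, which is an affine space, with a cone over the coarse moduli space of semistable bundles. This gave a new proof of E.~Looijenga's theorem \cite{Loo} that the latter is a weighted projective space. One step further down, for $G$ simply connected, are the degenerations of regular unstable bundles to subregular ones. These were studied by S.~Helmke and Slodowy \cite{HS} and by I.~Grojnowski and N.~Shepherd-Barron \cite{GSB}, and were described in all types by D.~Davis \cite{Dav20}. One finds simply elliptic surface singularities in the exceptional types and for $SL_2$, and two smooth branches crossing in the other classical types. For $SL_2$, the slices are spaces of extensions of line bundles, and cones over elliptic normal curves appear at all lower levels as well (see, e.g., \cite{Bal}).

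Our aim here is to describe all minimal degenerations, for all reductive groups $G$ over $\mb{C}$ and all components of $\bun_G$.

Passing to a central extension of $G$ by a torus does not change the singularities, so we assume that the derived group of $G$ is simply connected. For a stratum $\mc{S}_\mu$, let $L_\mu$ be the centraliser of $\mu$, let $M_\mu \subseteq L_\mu$ be the smallest standard Levi subgroup that has bundles of slope $\mu$, and let $W_\mu = N_{L_\mu}(M_\mu)/M_\mu$. The stable $M_\mu$-bundles of slope $\mu$ are parametrised by an abelian variety $Y_\mu$, and $Y_\mu/W_\mu$ is the coarse moduli space of semistable $L_\mu$-bundles of slope $\mu$ \cite{Fra17}.

The minimal degenerations $\nu < \mu$ with given $\mu$ correspond to the simple roots $\alpha_a$ with $\langle \alpha_a, \mu \rangle > 0$ (Proposition \ref{prop:covers}). Let $H$ be the standard Levi subgroup obtained by adding $\alpha_a$ to the simple roots of $M_\mu$. It contains $M_\nu$, and we set
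\[ W' = N_{L_\nu \cap H}(M_\nu)/M_\nu \subseteq W_\nu. \]
Let $A \subseteq Y_\nu$ be the locus where the associated $H/[H, H]$-bundle takes a fixed value. Then $A \cong E^g$ for some $g \geq 0$, and $A/W'$ is the coarse moduli space of semistable $(L_\nu \cap H)$-bundles of slope $\nu$ with this fixed determinant. Our first main result says that each branch of the singularity is a cone over this moduli space. By the \emph{wedge} of cones $\spec(\mb{C} \oplus \mf{m}_i)$ we mean $\spec(\mb{C} \oplus \bigoplus_i \mf{m}_i)$, where $\mf{m}_i\mf{m}_j = 0$ for $i \neq j$.

\begin{thm} \label{thm:introgeneric}
Let $\nu < \mu$ be a minimal degeneration. Then there is an ample $W'$-linearised line bundle $\mc{L}$ on $A$ such that the normal cone
\[ C = \spec \bigoplus_{k \geq 0} H^0(A, \mc{L}^k)^{W'} \]
has the following properties.
\begin{enumerate}[(1)]
\item \label{itm:generic1} The transversal slice to $\mc{S}_\mu$ in $\overline{\mc{S}}_\nu$ at a general point of $\mc{S}_\mu$ is isomorphic to the wedge of $m = |W_\mu|\,|W'|/|W_\nu|$ copies of $C$.
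\item \label{itm:generic2} The cone $C$ is smooth away from its vertex, and is the transversal slice for the minimal degeneration $\nu < \mu$ in $\bun_H$.
\item \label{itm:generic3} If $\nu$ is central in $H$, then $C$ is an affine space. Otherwise, either $g = 1$ and $C$ is a simply elliptic singularity, or $g > 1$ and $C$ is not Cohen-Macaulay.
\end{enumerate}
\end{thm}

The line bundle $\mc{L}$ and its linearisation are given explicitly in Proposition \ref{prop:resolution} and Lemma \ref{lem:reflections}. Our second main result concerns the resulting polarisation. Write $A \cong E \otimes \Lambda$, where $\Lambda \cong \mb{Z}^g$.

\begin{thm} \label{thm:introforms}
The class of $\mc{L}$ is a positive definite quadratic form $q$ on $\Lambda$, given for every minimal degeneration by the formula of Proposition \ref{prop:polarisation}.

If $G = GL_n$, or if $\alpha_a$ is a trivalent node in the Dynkin diagram of $H$, then $(\Lambda, -q)$ is the intersection lattice of the minimal resolution of a quotient singularity $\mb{C}^2/\Gamma$, and $W'$ acts on $\Lambda$ as the group generated by the reflections in the $(-2)$-curves. Every quotient surface singularity arises in this way.
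\end{thm}

Both theorems are deduced from a description of $\overline{\mc{S}}_\nu$ that holds at every point of $\mc{S}_\mu$. Let $Z_0 \to \bun_{L_\mu}^{ss, \mu}$ be any smooth morphism from a connected affine variety to the stack of semistable $L_\mu$-bundles of slope $\mu$. Parabolic induction (see \S\ref{subsection:induction}) gives an affine space bundle $Z \to Z_0$ and a smooth morphism $Z \to \bun_G$, under which the preimage of $\mc{S}_\mu$ is the zero section. Let $X \subseteq Z$ be the preimage of $\overline{\mc{S}}_\nu$. The slices in Theorem \ref{thm:introgeneric} are the fibres of $X \to Z_0$.

\begin{thm} \label{thm:introglobal}
Let $\nu < \mu$ be a minimal degeneration. There is a smooth scheme $F$, proper over $Z_0$ and given by \eqref{eq:F}, and a line bundle $\mc{L}$ on $F$, such that $W_\nu$ acts on the section ring of $\mc{L}$ and
\[ H^0(X, \mc{O}) = H^0(Z_0, \mc{O}) \oplus \bigoplus_{k > 0} H^0(F, \mc{L}^k)^{W_\nu}. \]
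\end{thm}

\begin{rmk}
When $\mc{S}_\nu$ is the semistable locus, Theorem \ref{thm:introgeneric} gives back the theorems of Looijenga and Friedman-Morgan; in Theorem \ref{thm:introforms} this is the case $\Gamma \subseteq SL_2$. For subregular strata, we recover the simply elliptic singularities of \cite{HS, GSB, Dav20} with their degrees (Remark \ref{rmk:subregular}). In types $B$, $C$ and $D$, the map $F \to Z_0$ has degree $2$, and Theorem \ref{thm:introglobal} becomes the gluing construction of \cite[\S 4.1]{Dav20}. Unlike Davis, we work only in characteristic $0$, and we do not study deformations.
\end{rmk}

\begin{rmk}
For $GL_n$, the polarised varieties $A/W'$ are the \emph{characteristic varieties} that B.~Feigin and A.~Odesskii attached to continued fractions in their work on elliptic algebras and extensions of stable bundles \cite{FO}. They were studied in detail by A.~Chirvasitu, R.~Kanda and S.~P.~Smith \cite{CKS}. Theorem \ref{thm:introforms} gives analogues of these varieties for the non-cyclic subgroups of $GL_2$.
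\end{rmk}

\begin{rmk}
Several of our tools are borrowed. Parabolic induction is due to Friedman and Morgan \cite{FMb}. Resolving slices by stable maps was introduced in \cite{GSB}, and Davis \cite{Dav19, Dav20} used contracting torus actions to recognise pieces of such resolutions as line bundles. The main new observation is that, if the Borel subgroup is replaced with the minimal parabolic that D.~Fr\u{a}\c{t}il\u{a} \cite{Fra16} attaches to $\nu$, then the preimage of any adjacent stratum is a single smooth divisor. This describes the normalisation of $X$. To pass to $X$ itself, we combine Davis's canonical bundle formula with a theorem of J.~Koll\'ar and S.~Kov\'acs \cite{KK}.
\end{rmk}

\subsection{Plan of the paper}

In \S\ref{section:strata}, we recall what we need about the strata, list the minimal degenerations, and study certain reductions of stable bundles. In \S\ref{section:resolutions}, we prove Theorem \ref{thm:introglobal}. The divisor mentioned above is constructed in \S\ref{subsection:divisor} and pulled back to slices in \S\ref{subsection:induction}, and the seminormality statement used there is proved in \S\ref{subsection:seminormal}. In \S\ref{section:singularities}, we deduce Theorem \ref{thm:introgeneric} (\S\ref{subsection:generic}) and Theorem \ref{thm:introforms} (\S\ref{subsection:polarisation} and \S\ref{subsection:quotient}).

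\subsection{Notation and conventions} \label{subsection:notation}

We work over $\mb{C}$. The group $G$ is connected reductive with simply connected derived group, with maximal torus and Borel subgroup $T \subseteq B$. In contrast to \cite{Dav20}, the roots of $B$ are the positive ones; their sum is $2\rho$. We write $\Delta$ for the set of nodes of the Dynkin diagram, and $\alpha_i$, $\alpha_i^\vee$ for the simple roots and coroots. We choose $\varpi_i \in \mb{X}^*(T)$ with $\langle \varpi_i, \alpha_j^\vee \rangle = \delta_{ij}$.

We fix a degree, i.e., a homomorphism $\mb{X}^*(G) \to \mb{Z}$, and from now on write $\bun_G$ for the corresponding connected component. Let $\mc{V} \subseteq \mb{X}_*(T)_{\mb{Q}}$ be the affine space of coweights inducing this homomorphism. The numbers $\lambda_i = \langle \varpi_i, \lambda \rangle$ are coordinates on $\mc{V}$. We write $\lambda \leq \lambda'$ if $\lambda_i \leq \lambda'_i$ for all $i$, and $\fl{\lambda} \in \mc{V} \cap \mb{X}_*(T)$ for the point with coordinates $\fl{\lambda_i}$. We set
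\[ t(\lambda) = \{i \in \Delta \mid \langle \alpha_i, \lambda \rangle \neq 0\} \quad \text{and} \quad I(\lambda) = \{i \in \Delta \mid \lambda_i \in \mb{Z}\}. \]
We call $\lambda \in \mc{V}$ a \emph{slope} if $t(\lambda) \subseteq I(\lambda)$, and a \emph{Harder-Narasimhan type} if it is also dominant.

For $I \subseteq \Delta$, let $P_I$ be the standard parabolic whose Levi factor $L_I$ has Dynkin diagram $\Delta \setminus I$. The components $\bun_{P_I}^\lambda$ lying over $\bun_G$ are indexed by the slopes with $t(\lambda) \subseteq I \subseteq I(\lambda)$; for $i \in I$, the line bundle associated to $\varpi_i$ has degree $\lambda_i$. A superscript $ss$ means that the associated Levi bundle is semistable. The associated $L_I/[L_I, L_I]$-bundle, or \emph{determinant}, is a point of the coarse moduli space
\[ Y_I^\lambda = Y_\emptyset \times \prod_{i \in I} \mrm{Pic}^{\lambda_i}(E), \]
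where $Y_\emptyset$ parametrises $G/[G, G]$-bundles of the fixed degree. For a slope $\lambda$, we set $Q_\lambda = P_{I(\lambda)}$, $M_\lambda = L_{I(\lambda)}$ and $Y_\lambda = Y^\lambda_{I(\lambda)}$. For a Harder-Narasimhan type $\mu$, we also set $P_\mu = P_{t(\mu)}$ and $L_\mu = L_{t(\mu)}$.

We write $\km_{P_I}^\lambda$ for the Kontsevich-Mori compactification of $\bun_{P_I}^\lambda$; see \cite[\S 1.2]{Dav20}, \cite[Chapter 3]{Dav19a} and \cite{Cam}. Its points are $G$-bundles $\xi$ with a \emph{stable section} of $\xi/P_I$, i.e., a genuine section together with trees of rational curves, called \emph{tails}, in finitely many fibres. If the tails have total degree $\sum_{i \in I} \gamma_i \alpha_i^\vee$, then $\varpi_i$ has degree $\lambda_i + \gamma_i$ on the genuine section. The stack $\km_{P_I}^\lambda$ is irreducible, proper over $\bun_G$, and smooth over the smooth stack $\Deg(E)$ of prestable degenerations of $E$. Its boundary is a divisor with normal crossings. The determinant extends to a morphism $\km_{P_I}^\lambda \to Y_I^\lambda$, under which a tail of degree $\gamma$ at $x \in E$ twists the $i$th line bundle of the genuine section by $\mc{O}(-\gamma_i x)$.

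Closures of strata always have their reduced structure.

\section{Adjacent strata} \label{section:strata}

This section contains the combinatorial part of the argument. After recalling some known results in \S\ref{subsection:hn}, we list the minimal degenerations in \S\ref{subsection:covers} and divide them into two kinds. In \S\ref{subsection:farey}, we describe the spaces of reductions that will produce the abelian variety $A$.

\subsection{Harder-Narasimhan strata} \label{subsection:hn}

\begin{prop}[\cite{AB, FMa, Sch}] \label{prop:hn}
The strata $\mc{S}_\mu \subseteq \bun_G$ are indexed by the Harder-Narasimhan types, and have the following properties.
\begin{enumerate}[(1)]
\item \label{itm:hn1} The stratum $\mc{S}_\mu \cong \bun_{P_\mu}^{ss, \mu}$ is smooth, connected and locally closed of codimension $\langle 2\rho, \mu \rangle$. Its closure is $\bigcup_{\mu' \geq \mu} \mc{S}_{\mu'}$, and $\bigcup_{\mu' \leq \mu} \mc{S}_{\mu'}$ is open.
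\item \label{itm:hn2} If a bundle in $\mc{S}_\mu$ has a reduction to $P_{\{i\}}$ on which $\varpi_i$ has degree $n$, then $n \leq \mu_i$. If $i \in t(\mu)$ and $n = \mu_i$, then this reduction is induced from the Harder-Narasimhan reduction.
\end{enumerate}
\end{prop}

The next statement extends Atiyah's classification \cite{Ati}. See \cite[Lemma 2.12, Theorem 3.2 and Corollary 4.3]{Fra16} and \cite[\S\S 1--2]{Fra17}.

\begin{prop} \label{prop:fratila}
Let $\lambda$ be a slope and $\mu$ a Harder-Narasimhan type.
\begin{enumerate}[(1)]
\item \label{itm:fratila1} Every component of $\Delta \setminus I(\lambda)$ is of type $A$. Semistable $M_\lambda$-bundles of slope $\lambda$ are stable, and the determinant identifies their coarse moduli space with $Y_\lambda$. The induced bundles for the adjoint group of $M_\lambda$ are all isomorphic, with finite automorphism group.
\item \label{itm:fratila2} A $(Q_\mu \cap L_\mu)$-bundle of slope $\mu$ induces a semistable $L_\mu$-bundle if and only if its Levi bundle is semistable. The morphism $\bun_{Q_\mu \cap L_\mu}^{ss, \mu} \to \bun_{L_\mu}^{ss, \mu}$ is proper and surjective. Over a dense open substack, it agrees with $\bun_{M_\mu}^{ss, \mu} \to \bun_{L_\mu}^{ss, \mu}$ and is a $W_\mu$-torsor.
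\end{enumerate}
\end{prop}

Part \eqref{itm:fratila1} lets us argue with lattice polygons for any $G$.

\begin{construction} \label{cons:polygon}
Let $\lambda$ be a slope and let $c$ be a component of $\Delta \setminus I(\lambda)$, of type $A_{r - 1}$. Label its nodes $1, \ldots, r - 1$ starting from one end. The irreducible representation of $M_\lambda$ with highest weight $\varpi_1$ has weights $\epsilon_1 = \varpi_1$ and $\epsilon_{p + 1} = \epsilon_p - \alpha_p$. An $M_\lambda$-bundle of slope $\lambda$ thus gives a vector bundle $V$ of rank $r$ and some degree $d$. Reductions to the maximal parabolic for the node $p$ correspond to subbundles of $V$ of rank $p$.

If $\lambda' \in \mc{V}$ has the same coordinates as $\lambda$ on $I(\lambda)$, its \emph{polygon over $c$} is the path from $(0, 0)$ to $(r, d)$ through the points $(p, \langle \epsilon_1 + \cdots + \epsilon_p, \lambda' \rangle)$. The polygon is straight at $p$ if and only if $\langle \alpha_p, \lambda' \rangle = 0$. Since $\epsilon_1 + \cdots + \epsilon_p - \varpi_p$ is a character of $M_\lambda$, its height at $p$ differs from $\lambda'_p$ by an integer independent of $\lambda'$. In particular, the polygon of $\lambda$ is a segment with no interior lattice points. So $r$ and $d$ are coprime, and the fractional parts of the $\lambda_p$ are $1/r, \ldots, (r - 1)/r$ in some order.
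\end{construction}

Inverses of Cartan matrices have nonnegative entries. This gives the following \emph{maximum principle} \cite[\S 3.2]{FMa}: if $v$ is in the span of the coroots, $v_i \geq 0$ for $i \in I$, and $\langle \alpha_i, v \rangle \geq 0$ for $i \notin I$, then $v_i \geq 0$ for all $i$.

\subsection{Minimal degenerations} \label{subsection:covers}

The following description of the partial order is essentially contained in \cite{Cha, FMa}. We include the short proof.

\begin{prop} \label{prop:covers}
Let $\mu$ be a Harder-Narasimhan type. A Harder-Narasimhan type $\nu$ satisfies $\nu \leq \mu$ if and only if $\fl{\nu} \leq \fl{\mu}$. For each $a \in t(\mu)$, there is a unique Harder-Narasimhan type $\nu$ with
\begin{equation} \label{eq:cover}
\fl{\nu} = \fl{\mu} - \alpha_a^\vee,
\end{equation}
and these are exactly the types for which $\nu < \mu$ is a minimal degeneration.
\end{prop}
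\begin{proof}
The first claim is the maximum principle for $\mu - \nu$ with $I = t(\nu)$. It implies uniqueness in \eqref{eq:cover}.

Let $\phi = \fl{\mu} - \alpha_a^\vee$. As the off-diagonal Cartan integers are nonpositive, the set of real dominant points $\geq \phi$ is closed under coordinatewise infima, and so has a least element $\nu$. If $\nu_i > \phi_i$, then $\langle \alpha_i, \nu \rangle = 0$, since otherwise we could decrease $\nu_i$. So $\nu$ is a Harder-Narasimhan type. For small $\varepsilon > 0$, the point $\mu - \varepsilon \alpha_a^\vee$ is dominant, so $\phi \leq \nu \leq \mu - \varepsilon\alpha_a^\vee$. This gives \eqref{eq:cover}.

The types obtained from different $a$ are incomparable. If $\nu' < \mu$ is any type, then $\nu'_a < \mu_a$ for some $a \in t(\mu)$ by the maximum principle. Hence $\fl{\nu'} \leq \fl{\mu} - \alpha_a^\vee$, so $\nu'$ lies below the corresponding $\nu$.
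\end{proof}

\begin{notation} \label{notation:lambda}
Given a minimal degeneration $\nu < \mu$ with node $a$, we set
\[ J = I(\mu) \setminus \{a\}, \qquad H = L_J, \qquad Y_H = Y_J^\mu. \]
By \eqref{eq:cover}, we have $\nu_j = \mu_j$ for $j \in J$. So $J \subseteq I(\nu)$ and $M_\nu \subseteq H$, and both $Y_\mu$ and $Y_\nu$ project onto $Y_H$. The fibres of $Y_\nu \to Y_H$ have dimension $g = |I(\nu) \setminus J|$.

We let $\lambda$ be the unique slope with $t(\lambda) \subseteq I(\nu) \cup \{a\}$ and $\lambda_i = \fl{\mu_i}$ for $i \in I(\nu) \cup \{a\}$. We call the degeneration \emph{integral} if $a \in I(\nu)$, and \emph{fractional} otherwise.
\end{notation}

\begin{lem} \label{lem:lambda}
We have $\nu \leq \lambda \leq \mu$, $\fl{\lambda} = \fl{\mu}$ and $I(\lambda) = I(\nu) \cup \{a\}$. Moreover, we have the following.
\begin{enumerate}[(1)]
\item \label{itm:lambda1} In the integral case, every neighbour of $a$ lies in $I(\nu)$, and $\lambda = \nu + \alpha_a^\vee$.
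\item \label{itm:lambda2} In the fractional case, let $a$ be the $p$th node of a component $c$ of $\Delta \setminus I(\nu)$ of type $A_{r - 1}$. Then $\langle \alpha_a, \lambda \rangle = 1/(p(r - p))$.
\end{enumerate}
\end{lem}
\begin{proof}
The inequalities follow from the maximum principle. For $i \notin I(\nu) \cup \{a\}$, they give $\fl{\mu_i} < \nu_i \leq \lambda_i \leq \mu_i$, which proves the next two claims.

In the integral case, $\lambda - \nu$ has coordinate $1$ at $a$ and $0$ at the other nodes of $I(\nu)$, and is killed by the remaining simple roots. Suppose that a neighbour $i$ of $a$ is the $p$th node of a component of $\Delta \setminus I(\nu)$ of type $A_{r - 1}$. Inverting the Cartan matrix of this component gives
\[ \lambda_i - \nu_i = -\langle \alpha_i, \alpha_a^\vee \rangle \frac{p(r - p)}{r} \geq \frac{r - 1}{r}. \]
This is impossible, since $\lambda_i$ and $\nu_i$ lie in $\frac{1}{r}\mb{Z} \setminus \mb{Z}$ and have the same integer part. So \eqref{itm:lambda1} follows.

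In the fractional case, the polygons of $\nu$ and $\lambda$ over $c$ bound a triangle with vertices $(0, 0)$, $(p, d')$ and $(r, d)$. By \eqref{eq:cover}, it contains no other lattice points. So $rd' - pd = 1$ by Pick's theorem, which is \eqref{itm:lambda2}.
\end{proof}

\subsection{Digression: Farey reductions of stable bundles} \label{subsection:farey}

In this subsection, $\lambda \leq \mu$ are any two slopes with $\fl{\lambda} = \fl{\mu}$. Note that they agree on $I(\mu)$, so $I(\mu) \subseteq I(\lambda)$, with equality only if $\lambda = \mu$.

If $j$ is the $p$th node of a subdiagram $c$ of type $A_{r - 1}$, we set
\[ h_{c, j} = \sum_{u \leq p} \frac{u}{p}\,\alpha_u^\vee + \sum_{u > p} \frac{r - u}{r - p}\,\alpha_u^\vee, \]
where $u$ runs over the nodes of $c$. This has $j$th coordinate $1$, and is killed by the simple roots of $c$ other than $\alpha_j$.

\begin{lem} \label{lem:fareystep}
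Let $c$ be a component of $\Delta \setminus I(\mu)$ of type $A_{r - 1}$ that meets $I(\lambda)$, and let $j \in c$ be the node at which $\mu$ has fractional part $1/r$. Then $j \in I(\lambda)$, and $\mu' = \mu - h_{c, j}/r$ is a slope with $\lambda \leq \mu' \leq \mu$ and $I(\mu') = I(\mu) \cup \{j\}$.
\end{lem}
\begin{proof}
The polygons of $\lambda$ and $\mu$ over $c$ bound a lattice polygon, all of whose lattice points lie on the polygon of $\lambda$. Subdivide it into lattice triangles of area $1/2$. The triangle containing the top edge has its third vertex at distance $1/r$ vertically below that edge, hence over $j$. Its two lower edges form the polygon of $\mu'$.
\end{proof}

\begin{defn} \label{defn:farey}
Iterating Lemma \ref{lem:fareystep} gives slopes
\[ \mu = \mu^0, \mu^1, \ldots, \mu^n = \lambda, \qquad \mu^k = \mu^{k - 1} - h_k/r_k, \]
where $h_k = h_{c_k, j_k}$ for a component $c_k$ of $\Delta \setminus I(\mu^{k - 1})$ of type $A_{r_k - 1}$, and $I(\lambda) \setminus I(\mu) = \{j_1, \ldots, j_n\}$. We call $(j_k, r_k, h_k)_{1 \leq k \leq n}$ the \emph{Farey sequence} from $\mu$ to $\lambda$. It is unique up to reordering.
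\end{defn}

\begin{lem} \label{lem:farey}
Let $\eta$ be a stable $M_\mu$-bundle of slope $\mu$, and let $\mrm{Red}(\eta, \lambda)$ be the scheme of its reductions to $Q_\lambda \cap M_\mu$ of slope $\lambda$. Then
\[ (\varpi_{j_1}, \ldots, \varpi_{j_n}) \colon \mrm{Red}(\eta, \lambda) \longrightarrow \prod_{k = 1}^n \mrm{Pic}^{\lambda_{j_k}}(E) \]
is an isomorphism. For each such reduction, the induced $M_{\mu^k}$-bundles are all stable.
\end{lem}
\begin{proof}
The case $n = 1$ is a well-known property of vector bundles. We have a stable bundle $V$ of rank $r$ and degree $d$, and must classify its subbundles $V'$ of rank $p$ and degree $d'$, where $pd - rd' = 1$. The triangle with vertices $(0, 0)$, $(p, d')$ and $(r, d)$ contains no other lattice points, and the point $(\mrm{rank}, \deg)$ of any nonzero proper subbundle of $V$ lies strictly below its top edge. A destabilising subbundle of $V'$, or the preimage in $V$ of one of $V/V'$, would give a further lattice point in the triangle. So $V'$ and $V/V'$ are stable. Thus $\mc{H}om(V', V/V')$ is semistable of degree $1$, and the scheme of such subbundles is smooth of dimension $1$.

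Conversely, there is a unique stable $V'$ of rank $p$ with any given determinant of degree $d'$, and $\dim \mrm{Hom}(V', V) = 1$. The saturated image of a nonzero map gives a lattice point of the triangle with first coordinate in $(0, p]$. This point must be $(p, d')$, so the map is the inclusion of a subbundle.

By induction on $n$, the scheme $\mrm{Red}(\eta, \lambda)$ is smooth of pure dimension $n$ and the morphism in the statement is bijective. It is therefore an isomorphism by Zariski's main theorem.
\end{proof}

\section{Computing resolutions} \label{section:resolutions}

In this section, we prove Theorem \ref{thm:introglobal}. We construct a smooth, generically finite cover of $\overline{\mc{S}}_\nu$ near $\mc{S}_\mu$ in \S\ref{subsection:divisor}, and show in \S\ref{subsection:induction} that it becomes a line bundle over a slice. The last step of the proof uses the seminormality of $\overline{\mc{S}}_\nu$, which we check in \S\ref{subsection:seminormal}.

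\subsection{The divisor over an adjacent stratum} \label{subsection:divisor}

Fix a minimal degeneration $\nu < \mu$, and keep Notation \ref{notation:lambda}. Let $\mc{U} = \bigcup_{\mu' \leq \mu} \mc{S}_{\mu'}$, and set
\[ \mf{X} = \overline{\mc{S}}_\nu \cap \mc{U} = \mc{S}_\nu \cup \mc{S}_\mu \quad \text{and} \quad \tilde{\mf{X}} = \km_{Q_\nu}^\nu \times_{\bun_G} \mc{U}. \]

\begin{prop} \label{prop:resolution}
The morphism $\tilde{\mf{X}} \to \mc{U}$ factors through a proper representable surjection $\pi \colon \tilde{\mf{X}} \to \mf{X}$ with the following properties.
\begin{enumerate}[(1)]
\item \label{itm:resolution1} We have $\pi^{-1}(\mc{S}_\nu) = \bun_{Q_\nu}^{ss, \nu}$. Over a dense open substack, $\pi$ is a $W_\nu$-torsor, on which the morphism to $Y_\nu$ is equivariant.
\item \label{itm:resolution2} The reduced preimage $D$ of $\mc{S}_\mu$ is a smooth divisor, and
\[ D \cong \begin{cases} (\bun_{Q_\lambda}^\lambda \times_{\bun_G} \mc{U}) \times E, & \text{in the integral case}, \\ \bun_{Q_\lambda}^\lambda \times_{\bun_G} \mc{U}, & \text{in the fractional case}. \end{cases} \]
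\item \label{itm:resolution3} Let $\mc{L}$ be the conormal bundle of $D$. In the integral case, the fibre of $\mc{L}$ at $(\xi, x)$ is the fibre at $x$ of the line bundle associated to $\xi$ by $\alpha_a$. In the fractional case, the fibre at $\xi$ is $H^1(E, \mc{H}om(V', V/V'))^\vee$. Here $V$ is the vector bundle for the component of $\Delta \setminus I(\nu)$ containing $a$, and $V'$ is the subbundle given by $\xi$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider a point of $\tilde{\mf{X}}$. Its $G$-bundle has type $\geq \nu$ by Proposition \ref{prop:hn} \eqref{itm:hn2} and the maximum principle, and hence has type $\nu$ or $\mu$. If there are no tails and the $M_\nu$-bundle is semistable, then the type is $\nu$ by Proposition \ref{prop:fratila} \eqref{itm:fratila2}.

Otherwise, the $G$-bundle has a reduction to some $P_{\{i\}}$ of degree $n > \nu_i$. Indeed, tails give such reductions with $i \in I(\nu)$, and destabilising reductions of the $M_\nu$-bundle give them with $i \notin I(\nu)$. Since $n \leq \mu_i$, equation \eqref{eq:cover} forces
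\begin{equation} \label{eq:onlypoint}
(i, n) = (a, \mu_a).
\end{equation}
In particular, the type is then $\mu$. This identifies $\pi^{-1}(\mc{S}_\nu)$. The morphism $\pi^{-1}(\mc{S}_\nu) \to \mc{S}_\nu$ is a base change of the one in Proposition \ref{prop:fratila} \eqref{itm:fratila2}, so \eqref{itm:resolution1} follows. Surjectivity follows by properness.

In the integral case, \eqref{eq:onlypoint} shows that $D$ is the locus with tails, and that these have total degree $\alpha_a^\vee$. By Lemma \ref{lem:lambda} \eqref{itm:lambda1}, $G/Q_\nu \to G/P_{I(\nu) \setminus \{a\}}$ is a $\mb{P}^1$-bundle. So there is a single tail, mapping isomorphically to a fibre of this bundle. It is determined by the genuine section, which has slope $\lambda$, and the point of attachment $x$. As the domain has only one node, $D$ is a smooth divisor, with normal bundle the tensor product of the two tangent lines at the node. One of these is tangent to $E$, so is trivial, and the other is associated to $-\alpha_a$.

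In the fractional case, \eqref{eq:onlypoint} shows that there are no tails. So $\tilde{\mf{X}}$ is open in $\bun_{Q_\nu}^\nu$, and hence smooth over $\bun_{M_\nu}^\nu$. Moreover, $D$ is the preimage of the unstable locus, and by \eqref{eq:onlypoint} the only unstable stratum of $\bun_{M_\nu}^\nu$ that occurs is $\bun_{Q_\lambda \cap M_\nu}^{ss, \lambda}$. By Proposition \ref{prop:hn} \eqref{itm:hn2} for $M_\nu$, any reduction of slope $\lambda$ of a bundle in this stratum is the Harder-Narasimhan one. This gives the description of $D$. The normal space to the stratum is $H^1(E, \mc{H}om(V', V/V'))$. It is a line, as $\mc{H}om(V', V/V')$ is semistable of degree $-1$ by Lemma \ref{lem:lambda} \eqref{itm:lambda2}.

In both cases, the stable sections that occur have no automorphisms, so $\pi$ is representable.
\end{proof}

\subsection{Slicing by parabolic induction} \label{subsection:induction}

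Let $Z_0 \to \bun_{L_\mu}^{ss, \mu}$ be a smooth morphism from a connected affine variety, let $P_\mu^-$ be the parabolic opposite to $P_\mu$, and let
\[ Z = Z_0 \times_{\bun_{L_\mu}} \bun_{P_\mu^-}. \]
We recall the basic properties of this construction from \cite{FMb} and \cite[\S 4.1]{Dav19}. The graded pieces of the unipotent radical of $P_\mu^-$ give semistable vector bundles of negative degree. It follows that $Z \to Z_0$ is an affine space bundle of relative dimension $\langle 2\rho, \mu \rangle$, and that $Z \to \bun_G$ is smooth. A suitable central cocharacter of $L_\mu$ defines a $\mb{G}_m$-action contracting $Z$ onto the zero section $Z_0$, and $Z \to \bun_G$ factors through $Z/\mb{G}_m$.

Because of the contraction, $Z$ maps into $\mc{U}$. The preimage of $\mc{S}_\mu$ is closed and $\mb{G}_m$-stable and contains $Z_0$, so it is connected. It is also smooth of the same dimension as $Z_0$, so it equals $Z_0$. We set
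\[ X = Z \times_{\mc{U}} \mf{X}, \qquad \tilde{X} = Z \times_{\mc{U}} \tilde{\mf{X}}, \qquad F = Z \times_{\mc{U}} D. \]
Then $X$ is reduced and affine, $\tilde{X}$ is a smooth scheme projective over $X$, and $F \subseteq \tilde{X}$ is a smooth divisor, equal to the reduced preimage of $Z_0$. We write $\mc{L}$ also for its conormal bundle.

\begin{prop} \label{prop:linebundle}
We have
\begin{equation} \label{eq:F}
F \cong \begin{cases} (Z_0 \times_{\bun_{L_\mu}} \bun_{Q_\lambda \cap L_\mu}^\lambda) \times E, & \text{in the integral case}, \\ Z_0 \times_{\bun_{L_\mu}} \bun_{Q_\lambda \cap L_\mu}^\lambda, & \text{in the fractional case}, \end{cases}
\end{equation}
and $\tilde{X}$ is $\mb{G}_m$-equivariantly isomorphic over $Z_0$ to the total space of $\mc{L}^{-1}$.
\end{prop}
\begin{proof}
Since $\lambda_i = \mu_i$ for $i \in t(\mu)$, Proposition \ref{prop:hn} \eqref{itm:hn2} shows that any $Q_\lambda$-reduction of slope $\lambda$ of a bundle in $\mc{S}_\mu$ refines the Harder-Narasimhan reduction. It is therefore given by a reduction of the $L_\mu$-bundle. So by Proposition \ref{prop:resolution}, the right hand side of \eqref{eq:F} is a closed subscheme of $F$ with the same points. As $F$ is reduced, they are equal.

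The centre of $L_\mu$ acts trivially on $L_\mu/(Q_\lambda \cap L_\mu)$, so $F$ is the fixed locus of $\mb{G}_m$ on $\tilde{X}$. By properness, the action contracts $\tilde{X}$ onto $F$. By the theorem of Bia{\l}ynicki-Birula \cite{BB}, $\tilde{X}$ is then an $\mb{A}^1$-bundle over $F$ with linear $\mb{G}_m$-action on the fibres. Hence it is the normal bundle of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introglobal}]
By Proposition \ref{prop:linebundle},
\[ R := H^0(\tilde{X}, \mc{O}) = \bigoplus_{k \geq 0} H^0(F, \mc{L}^k). \]
This is the decomposition into $\mb{G}_m$-weight spaces, since the weight on $\mc{L}$ is constant and nonzero by Proposition \ref{prop:resolution} \eqref{itm:resolution3}. The morphism $\tilde{X} \to X$ is proper, and restricts to a $\mb{G}_m$-equivariant $W_\nu$-torsor between dense open subsets. As $\tilde{X}$ is smooth, $R$ is the integral closure of $H^0(X, \mc{O})$ in the ring of rational functions on $\tilde{X}$. So $W_\nu$ acts on the graded ring $R$, and $\spec R^{W_\nu}$ is the normalisation of $X$.

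The weight $0$ part of $H^0(X, \mc{O})$ is $H^0(Z_0, \mc{O})$. So we have inclusions of rings
\[ H^0(X, \mc{O}) \subseteq R' := H^0(Z_0, \mc{O}) \oplus \bigoplus_{k > 0} H^0(F, \mc{L}^k)^{W_\nu} \subseteq R^{W_\nu}. \]
The finite morphism $\spec R' \to X$ is an isomorphism over the smooth open set $X \setminus Z_0$. The preimage of $Z_0$ is the image of $F$, which is the copy of $Z_0$ cut out by the elements of positive degree. So $\spec R' \to X$ is bijective. Since $X$ is seminormal by Proposition \ref{prop:seminormal} below, it is an isomorphism.
\end{proof}

\subsection{Seminormality} \label{subsection:seminormal}

We will use the following result \cite[Theorem 1.5 and Remark 1.11]{KK}.

\begin{thm}[Koll\'ar-Kov\'acs] \label{thm:kk}
Let $f \colon N \to S$ be a proper surjective morphism of normal varieties with connected fibres. Let $\partial$ be an effective $\mb{Q}$-divisor such that $(N, \partial)$ is log canonical and $K_N + \partial$ is $\mb{Q}$-linearly equivalent to a pullback from $S$. Then the image under $f$ of any union of log canonical centres of $(N, \partial)$ is seminormal.
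\end{thm}

For $\phi \in \mc{V} \cap \mb{X}_*(T)$ and $\gamma$ a nonzero sum of positive coroots, write $D_\gamma \subseteq \km_B^\phi$ for the closure of the locus with a single irreducible tail of degree $\gamma$, and $|\gamma| = \langle \rho, \gamma \rangle$.

\begin{prop} \label{prop:seminormal}
For any Harder-Narasimhan type $\nu$, the stack $\overline{\mc{S}}_\nu$ is seminormal.
\end{prop}
\begin{proof}
By Lemma \ref{lem:connected} below, we can choose $\phi < \fl{\nu}$ so that $\km_B^\phi \to \bun_G$ is surjective with connected fibres. Let $S \to \bun_G$ be a smooth morphism from a connected affine variety. Let $\tilde{N}$ be the pullback of $\km_B^\phi$ to $S$, and let $N$ be the normalisation of the pullback of Drinfeld's compactification of $\bun_B^\phi$. There is a proper birational morphism $\psi \colon \tilde{N} \to N$, induced by remembering only the positions and degrees of the tails \cite[\S 3]{Cam}. The image of $D_\gamma$ lies over $\bun_B^{\phi + \gamma} \times E$, which has codimension $2|\gamma| - 1$. So $D_\gamma$ is $\psi$-exceptional unless $\gamma$ is a simple coroot, and
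\[ \partial = \psi_*\tilde{\partial}, \qquad \text{where} \quad \tilde{\partial} = \sum_\gamma (2 - |\gamma|) D_\gamma, \]
is effective.

By Lemma \ref{lem:canonical}, $K_{\tilde{N}} + \tilde{\partial}$ is $\mb{Q}$-linearly equivalent to a pullback from $S$. Hence so is $K_N + \partial$, and $K_{\tilde{N}} + \tilde{\partial} = \psi^*(K_N + \partial)$. The divisor $\tilde{\partial}$ has normal crossings and coefficients $\leq 1$. So $(N, \partial)$ is log canonical, and the strata of $\sum_i D_{\alpha_i^\vee}$ map onto log canonical centres. (Here $\tilde{N}$ is a smooth Deligne-Mumford stack. This is harmless, as both properties pass to quotients by finite groups \cite[2.42--2.43]{Kol}.)

Now take the closure of the locus of genuine sections of degree $\fl{\nu}$ with tails at distinct points, each of degree a simple coroot. This is a union of such strata. By Lemma \ref{lem:image}, its image in $S$ is the preimage of $\overline{\mc{S}}_\nu$. So Theorem \ref{thm:kk} applies.
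\end{proof}

It remains to prove the three lemmas used above.

\begin{lem} \label{lem:image}
The image of $\bun_B^{\fl{\nu}} \to \bun_G$ contains $\mc{S}_\nu$ and is contained in $\overline{\mc{S}}_\nu$.
\end{lem}
\begin{proof}
A bundle in $\mc{S}_\nu$ has a $Q_\nu$-reduction of slope $\nu$ with stable Levi bundle. By Lemma \ref{lem:farey} for the slopes $\fl{\nu} \leq \nu$, this refines to a $B$-reduction of degree $\fl{\nu}$. The second claim follows from Propositions \ref{prop:hn} and \ref{prop:covers}.
\end{proof}

\begin{lem} \label{lem:connected}
If the coordinates of $\phi$ are sufficiently negative, then $\km_B^\phi \to \bun_G$ is surjective with connected fibres.
\end{lem}
\begin{proof}
Let $\nu_0$ be the semistable type and assume $\phi \leq \fl{\nu_0}$. Attaching tails, we get surjectivity from Lemma \ref{lem:image} and properness. Using level structures, choose an irreducible variety $S$ that is a torsor under a connected group over an open substack of $\bun_G$. Let $\xi$ be the bundle over its geometric generic point, and let $\Pi(\phi)$ be the set of connected components of the fibre of $\km_B^\phi$ over $\xi$. By Zariski's connectedness theorem, it is enough to show that $\Pi(\phi)$ is eventually a single point.

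Since $\km_B^\phi \times_{\bun_G} S$ is smooth and irreducible, the Galois group of $\mb{C}(S)$ is transitive on $\Pi(\phi)$, and genuine sections form a connected dense subset of each component. For $\phi' \leq \phi$, attaching tails to genuine sections defines a map $\Pi(\phi) \to \Pi(\phi')$. This does not depend on the choice of tails: they can all be moved to one point of $E$, and the space of genus $0$ stable maps to $G/B$ of given degree through a given point is connected \cite{KiP}. The map is Galois equivariant, hence surjective.

Let $\sigma_0$ and $\sigma_1$ be genuine sections of $\xi/B$ of degree $\phi$. Over the generic point of $E$, they lie in a common translate of the big cell, and so are joined by a line. This gives a family of sections of some degree $\phi'$ over an open subset of $\mb{A}^1$, whose stable limits at $0$ and $1$ are $\sigma_0$ and $\sigma_1$ with tails attached. So $\sigma_0$ and $\sigma_1$ have the same image in $\Pi(\phi')$. Thus $|\Pi(\phi)|$ can be decreased until it equals $1$.
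\end{proof}

For $G$ simply connected and $\phi = 0$, the next lemma is Davis's formula \cite[Theorem 4.6.1]{Dav19a}.

\begin{lem} \label{lem:canonical}
Modulo pullbacks from $\bun_G$, the canonical class of $\km_B^\phi$ is $\mb{Q}$-linearly equivalent to $\sum_\gamma (|\gamma| - 2) D_\gamma$.
\end{lem}
\begin{proof}
We may restrict to curves with at most one node. The complement of the boundary in $\Deg(E)$ is a point, so the canonical class of $\Deg(E)$ is a multiple of the boundary. The stabiliser of a boundary point is the group of automorphisms of $\mb{P}^1$ fixing the node. It acts on the normal line through its character on the tangent line at the node, and on the determinant of its own Lie algebra through the inverse character. So the multiple is $-2$.

Let $f$ be the projection from the universal domain curve. The tangent complex of $\km_B^\phi$ relative to $\Deg(E) \times \bun_G$ is $Rf_*(\mf{g}/\mf{b})$, where we use the same notation for a representation of $B$ and its associated bundle. The relative canonical class of $f$ is the divisor swept out by the tails. So for any line bundle $\mc{N}$, the Grothendieck-Riemann-Roch theorem gives
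\[ c_1(Rf_*\mc{N}) - c_1(Rf_*\mc{N}^{-1}) = -f_*(c_1(\mc{N}) \cdot K_f) = -\sum_\gamma \deg(\mc{N}|_{\text{tail}}) D_\gamma. \]
The line bundle of a negative root $-\alpha$ has degree $\langle \alpha, \gamma \rangle$ on a tail of degree $\gamma$. Summing over these roots, and writing $\mf{n} = [\mf{b}, \mf{b}]$, we get
\[ c_1(Rf_*(\mf{g}/\mf{b})) - c_1(Rf_*\mf{n}) = -2\sum_\gamma |\gamma| D_\gamma. \]
The sum of the two classes on the left is $c_1(Rf_*\mf{g})$, which is a pullback from $\bun_G$. So the relative canonical class is $\sum_\gamma |\gamma| D_\gamma$ modulo pullbacks, and the lemma follows.
\end{proof}

\section{Singularities} \label{section:singularities}

We now restrict Theorem \ref{thm:introglobal} to a general fibre. We identify the fibre in \S\ref{subsection:generic}, compute its polarisation in \S\ref{subsection:polarisation}, and compare this with resolution graphs in \S\ref{subsection:quotient}. Throughout, we keep the notation of \S\ref{subsection:divisor} and \S\ref{subsection:induction}.

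\subsection{The general transversal slice} \label{subsection:generic}

\begin{proof}[Proof of Theorem \ref{thm:introgeneric}]
Let $z \in Z_0$ be general. By Proposition \ref{prop:fratila} \eqref{itm:fratila2}, its $L_\mu$-bundle is induced from a general stable $M_\mu$-bundle $\eta$. Its reductions to $Q_\mu \cap L_\mu$ of slope $\mu$ form $|W_\mu|$ reduced points, with Levi bundles $w\eta$ for $w \in W_\mu$. Any reduction to $Q_\lambda \cap L_\mu$ of slope $\lambda$ refines one of these. So by \eqref{eq:F},
\[ F_z = \coprod_{w \in W_\mu} A_w, \qquad A_w = \begin{cases} \mrm{Red}(w\eta, \lambda) \times E, & \text{in the integral case}, \\ \mrm{Red}(w\eta, \lambda), & \text{in the fractional case}. \end{cases} \]
The morphism to $Y_\nu$ identifies $A_w$ with the fibre of $Y_\nu \to Y_H$ over the image of $w\eta$. This follows from Lemma \ref{lem:farey}, together with the fact that in the integral case the remaining coordinate $\varpi_a$ is a fixed line bundle twisted by $\mc{O}(-x)$. By Lemma \ref{lem:stabilisers} below, these fibres are distinct.

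The fibre $\tilde{X}_z$ is the total space of $\mc{L}^{-1}|_{F_z}$, and each of its components is generically finite over its image in the affine scheme $X_z$. So $\mc{L}$ is big on each abelian variety $A_w$, and hence ample. Its positive powers therefore have no higher cohomology on $F_z$, and Theorem \ref{thm:introglobal} and base change give
\begin{equation} \label{eq:fibre}
H^0(X_z, \mc{O}) = \mb{C} \oplus \bigoplus_{k > 0} \Big( \bigoplus_{w \in W_\mu} H^0(A_w, \mc{L}^k) \Big)^{W_\nu}.
\end{equation}
By ampleness, the action of $W_\nu$ on the section ring gives actions on $F_z$ and $\tilde{X}_z$. The morphism $\tilde{X}_z \to Y_\nu$ is equivariant, since it is so on a dense open subset by Proposition \ref{prop:resolution} \eqref{itm:resolution1}. So by Lemma \ref{lem:stabilisers}, the stabiliser of each $A_w$ is $W'$, and there are $m$ orbits of components. Thus \eqref{eq:fibre} says that $X_z$ is the wedge of $m$ of the cones
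\[ C_w = \spec \bigoplus_{k \geq 0} H^0(A_w, \mc{L}^k)^{W'}. \]
These are smooth away from the vertex, by generic smoothness of $X \setminus Z_0 \to Z_0$.

By \eqref{eq:cover}, $\nu < \mu$ is also a minimal degeneration for $H$. It has the same $M_\mu$, $M_\nu$ and $\lambda$, while $W_\mu$ and $W_\nu$ are replaced by $\{1\}$ and $W'$. The descriptions of $A_w$ above, of $\mc{L}|_{A_w}$ in Proposition \ref{prop:resolution} \eqref{itm:resolution3}, and of the linearisation in Lemma \ref{lem:reflections} below involve only $H$ and $w\eta$. So $C_w$ is the slice for $H$ at $w\eta$. This slice is unchanged if we translate $w\eta$ by a point of $E$ or twist it by a $Z(H)^\circ$-bundle of degree $0$. These operations are transitive on $Y_\mu$, because $\mb{X}_*(Z(M_\mu)^\circ)_{\mb{Q}}$ is spanned by $\mb{X}_*(Z(H)^\circ)$ and $\mu$. So all $C_w$ are isomorphic to a single cone $C$, independent of $z$. This proves \eqref{itm:generic1} and \eqref{itm:generic2}.

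If $\nu$ is central in $H$, then it is the semistable type for $H$. So $C$ is a whole fibre of the parabolic induction to $H$, which is an affine space. Otherwise, $t(\nu) \setminus J \neq \emptyset$. By Lemma \ref{lem:reflections}, $W'$ is then generated by fewer than $g$ reflections, so $H^1(A, \mc{O})^{W'} \neq 0$. If $g = 1$, then $W'$ is trivial and $C$ is a cone over $E$. If $g > 1$, then $\dim C \geq 3$, while the second local cohomology group at the vertex is
\[ H^1(C \setminus \{0\}, \mc{O}) = \bigoplus_{k \in \mb{Z}} H^1(A, \mc{L}^k)^{W'} \neq 0. \]
This proves \eqref{itm:generic3}.
\end{proof}

\begin{lem} \label{lem:stabilisers}
For general $\eta \in Y_\mu$, the images in $Y_H$ of the points $w\eta$, $w \in W_\mu$, are distinct. The stabiliser in $W_\nu$ of a general fibre of $Y_\nu \to Y_H$ is $W'$.
\end{lem}
\begin{proof}
An element of the Weyl group of $G$ that fixes $\mb{X}^*(H)$ pointwise lies in the Weyl group of $H$. So if $w \in W_\mu$ preserves the projection $Y_\mu \to Y_H$, then it comes from $H \cap L_\mu = M_\mu$, and is trivial. This gives the first claim. If $w \in W_\nu$ preserves one fibre of $Y_\nu \to Y_H$, then it descends to an automorphism of $Y_H$. If the fibre is general, this automorphism is the identity, so $w$ comes from $H \cap L_\nu$. Conversely, $W'$ preserves every fibre.
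\end{proof}

Write $A = A_w$. The characters $\varpi_j$ for $j \in I(\nu) \setminus J$ identify $A$ with $E^g = E \otimes \Lambda$ up to translation. We write $x_j$ for the corresponding coordinates on $\Lambda$. The action of $W'$ on $A$ is the restriction of its action on $Y_\nu$. The next lemma determines the lift of this action to $\mc{L}$.

\begin{lem} \label{lem:reflections}
For $j \in I(\nu) \setminus (J \cup t(\nu))$, let $M_j = L_{I(\nu) \setminus \{j\}}$. Then $N_{M_j}(M_\nu)/M_\nu$ has order $2$, its generator $s_j$ acts on $\Lambda$ as a reflection along the $j$th coordinate axis, and the $s_j$ generate $W'$. The stable $M_\nu$-bundles with $H^0(E, \mf{m}_j/\mf{m}_\nu) \neq 0$ form a nonempty divisor $R_j \subseteq A$, and $s_j$ acts trivially on $\mc{L}|_{R_j}$.
\end{lem}
\begin{proof}
Conjugate any parabolic of $L_\nu \cap H$ with Levi factor $M_\nu$ to a standard one, with Levi factor $L_I$. Then $L_I$ has bundles of slope $\nu$, so $I \subseteq I(\nu)$, and equality holds for dimension reasons. So $W'$ is simply transitive on these parabolics, that is, on the chambers of the root arrangement in the centre of $\mf{m}_\nu$. The same holds with $M_j$ in place of $L_\nu \cap H$. This gives the elements $s_j$, which are the reflections in the walls $\alpha_j = 0$ of one chamber, and hence generate $W'$. As $s_j$ fixes $\varpi_i$ for $i \in I(\nu) \setminus \{j\}$, it changes only the $j$th coordinate.

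The bundle associated to $\mf{m}_j/\mf{m}_\nu$ is semistable of degree $0$, and $Z(M_\nu)^\circ$ acts on it through nonzero multiples of $\alpha_j$. A semistable bundle of degree $0$ on $E$ has a section if and only if $\mc{O}$ is one of its Jordan-H\"older factors. So $R_j$ is a nonempty finite union of translates of the abelian subvariety $\alpha_j = 0$.

At a point of $\tilde{X}_z \setminus F_z$ over $R_j$, the same criterion and self-duality of $\mf{m}_j/\mf{m}_\nu$ show that the subbundle $\mf{p}_{I(\nu) \setminus \{j\}}/\mf{q}_\nu$ of $\mf{g}/\mf{q}_\nu$ has a section. So $\tilde{X}_z \to X_z$ is ramified there. By \eqref{eq:fibre}, this morphism is the quotient by $W'$ near such a point, so the point has a nontrivial stabiliser. The stabiliser of a general point over a component of $R_j$ fixes that component pointwise, so it is generated by $s_j$.
\end{proof}

\subsection{The polarisation} \label{subsection:polarisation}

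An integral linear form $\ell$ on $\Lambda$ defines a morphism $A \to E$, and we write $\ell^2 \in H^2(A, \mb{Q})$ for the pullback of the class of a point. This extends to a linear embedding of the space of rational quadratic forms on $\Lambda$ into $H^2(A, \mb{Q})$, under which a form is ample if and only if it is positive definite.

Let $(j_k, r_k, h_k)_{1 \leq k \leq n}$ be the Farey sequence from $\mu$ to $\lambda$. Define linear forms $b_1, \ldots, b_n$ on $\Lambda$ by the triangular system of equations
\[ x_{j_k} = b_k + \sum_{l < k} \langle \varpi_{j_k}, h_l \rangle b_l, \]
and set
\[ \kappa_k = -\langle \alpha_a, h_k \rangle \geq 0, \qquad \beta = \sum_k \kappa_k b_k, \qquad \theta = \langle \alpha_a, \lambda \rangle = \langle \alpha_a, \mu \rangle + \sum_k \frac{\kappa_k}{r_k}. \]

\begin{prop} \label{prop:polarisation}
The class of $\mc{L}$ on $A$ is the quadratic form
\[ q = \sum_{k = 1}^n r_k \kappa_k b_k^2 + \begin{cases} \theta x_a^2 - 2\beta x_a, & \text{in the integral case}, \\ -\beta^2/\theta, & \text{in the fractional case}. \end{cases} \]
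\end{prop}
\begin{proof}
Write $\omega \in H^2(E, \mb{Q})$ for the class of a point. For a linear form $\ell$, write $\wp(\ell) \in H^1(A) \otimes H^1(E)$ for the pullback along $\ell$ of the class of the Poincar\'e bundle; this is linear in $\ell$. We have $\int_E \wp(\ell)^2 = -2\ell^2$, and the restriction of $\wp(\ell)$ to the graph of $x \colon A \to E$ is $-2\ell x$.

By Lemma \ref{lem:farey}, $A$ carries a family of stable $M_{\mu^k}$-bundles for each $k$. Let
\[ \mathbf{c}_k \in H^2(A \times E, \mb{Q}) \otimes \mb{X}_*(Z(M_{\mu^k})^\circ) \]
be the class whose pairing with each character of $M_{\mu^k}$ is the first Chern class of the associated line bundle. By Proposition \ref{prop:fratila} \eqref{itm:fratila1}, the induced family for the adjoint group becomes a pullback from $E$ on a finite \'etale cover of $A$. Hence, if the centre acts on a representation $U$ by a single character $\chi$, the associated bundle has
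\begin{equation} \label{eq:ch}
\mrm{ch}(U) = \dim U \cdot \exp \langle \chi, \mathbf{c}_k \rangle.
\end{equation}

We have $\mathbf{c}_0 = \omega \otimes \mu$, as the $M_\mu$-bundle is constant. The difference $\mathbf{c}_k - \mathbf{c}_{k - 1}$ is killed by the characters of $M_{\mu^{k - 1}}$, so it equals $y_k \otimes h_k$ for some class $y_k$. By the definitions of $\mu^k$ and $b_k$, its K\"unneth decomposition is
\[ y_k = u_k + \wp(b_k) - \omega/r_k \]
for some $u_k \in H^2(A, \mb{Q})$. To find $u_k$, let $V' \subseteq V$ be the bundles of ranks $p$ and $r_k$ in the $k$th step of the reduction. Applying \eqref{eq:ch} to $V$, $V'$ and $V/V'$ gives
\[ r_k = p \exp\Big(\frac{y_k}{p}\Big) + (r_k - p)\exp\Big(\frac{-y_k}{r_k - p}\Big). \]
So $y_k^2 = 0$. Integrating over $E$, we get $u_k = -r_k b_k^2$. Therefore
\begin{equation} \label{eq:alphaclass}
\langle \alpha_a, \mathbf{c}_n \rangle = \langle \alpha_a, \mu \rangle \omega - \sum_k \kappa_k y_k = \sum_k r_k\kappa_k b_k^2 - \wp(\beta) + \theta\omega.
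\end{equation}

We now use Proposition \ref{prop:resolution} \eqref{itm:resolution3}. In the integral case, $q$ is the restriction of \eqref{eq:alphaclass} to the graph of the point of attachment $x = -x_a$, which gives the stated formula. In the fractional case, $\mc{H}om(V', V/V')$ has central character $-\alpha_a$, and has rank $1/\theta$ by Lemma \ref{lem:lambda} \eqref{itm:lambda2}. So the Grothendieck-Riemann-Roch theorem and \eqref{eq:ch} give
\[ q = \frac{1}{2\theta} \int_E \langle \alpha_a, \mathbf{c}_n \rangle^2 = \sum_k r_k\kappa_k b_k^2 - \frac{\beta^2}{\theta}. \qedhere \]
\end{proof}

\begin{rmk} \label{rmk:subregular}
The subregular degenerations of types $E_l$, $F_l$ and $G_2$ in \cite{Dav20} are fractional, with $n = 1$ and $\kappa_1 = 1$. The pair $(r_1, 1/\theta)$ is $(5, l - 4)$, $(3, l - 2)$ and $(2, 1)$ respectively. So the cones have degrees $r_1 - 1/\theta = 9 - l$, $5 - l$ and $1$. In type $A_1$, the degeneration is integral with $n = 0$ and $\theta = 4$. These are the degrees found in \cite[\S 4.1]{Dav20}.
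\end{rmk}

\subsection{Quotient surface singularities} \label{subsection:quotient}

We recall Brieskorn's classification \cite{Bri68}. The graphs of the minimal resolutions of cyclic quotient singularities are the chains of curves with self-intersections $\leq -2$. For the other quotient singularities, they are the stars with a central curve of self-intersection $-b \leq -2$ and three arms. Read from the centre, the arms are given by the Hirzebruch-Jung continued fractions of $r_i/f_i$, where $0 < f_i < r_i$ are coprime and $\sum_i 1/r_i > 1$.

\begin{proof}[Proof of Theorem \ref{thm:introforms}]
The first statement is Proposition \ref{prop:polarisation}. In both of the cases that follow it, the component of $a$ in the diagram of $H$ is simply laced, and consists of $a$ and at most three arms of type $A$, each attached to $a$ at one end.

Since $q$ is positive definite, every $\kappa_k$ is positive. So each subdiagram $c_k$ in the Farey sequence is adjacent to $a$. On an arm of type $A_{r - 1}$, the nodes $j_k$ therefore occur at decreasing distances $p_1 > \cdots > p_e$ from $a$. Write $x_1, \ldots, x_e$ for their coordinates, and set $p_0 = r$ and $p_{e + 1} = x_0 = 0$. At the $l$th of these steps, we have $r_k = p_{l - 1}$, $\kappa_k = 1/p_l$ and $b_k = x_l - (p_l/p_{l - 1})x_{l - 1}$. So the arm contributes $x_e/p_e$ to $\beta$, and contributes
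\begin{equation} \label{eq:arm}
\sum_{l = 1}^e \frac{p_{l - 1} + p_{l + 1}}{p_l}\, x_l^2 - 2\sum_{l = 2}^e x_{l - 1}x_l
\end{equation}
to $\sum_k r_k\kappa_k b_k^2$.

Suppose that the degeneration is integral. Then $p_e = 1$ on each arm by Lemma \ref{lem:lambda} \eqref{itm:lambda1}. So $-q$ is the form of a star with central weight $\theta = \langle \alpha_a, \nu \rangle + 2$ and weights $n_l = (p_{l - 1} + p_{l + 1})/p_l$ along the arms. Draw the polygon of $\lambda$ over an arm, starting from the end next to $a$. Let $v_l$ be its lattice point over $p_l$ for $0 \leq l \leq e$, and let $v_{e + 1} = (0, -1)$. Consecutive $v_l$ form bases of $\mb{Z}^2$ with the same orientation, so $v_{l - 1} + v_{l + 1} = n_l v_l$. Since $\nu = \lambda - \alpha_a^\vee$, the path through the $v_l$ has a corner exactly at the nodes in $t(\nu)$, and is concave. So all weights are $\geq 2$, with equality exactly at the nodes outside $t(\nu)$. As $W'$ preserves $q$, Lemma \ref{lem:reflections} shows that it is generated by the reflections in the vertices of weight $2$. Finally, let $f/r$ be the fractional part of $\mu$ at the neighbour of $a$ on the arm. Then $p_1 f \equiv 1$ modulo $r$. Since $r/p_1 = [n_1, \ldots, n_e]$, we get $r/f = [n_e, \ldots, n_1]$.

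Next, let $b = \langle \alpha_a, \fl{\mu} \rangle = \langle \alpha_a, \mu \rangle + \sum_i f_i/r_i$, where the sum is over the arms. In the integral case, $b = \theta$. We claim that the degeneration is integral whenever $b \geq 2$. If not, take $p$ and $r$ as in Lemma \ref{lem:lambda} \eqref{itm:lambda2}. At most two neighbours of $a$ lie outside $I(\lambda)$, and the fractional parts of $\lambda$ there are at most $1 - 1/p$ and $1 - 1/(r - p)$. So
\[ \theta \geq b - 2 + \frac{1}{p} + \frac{1}{r - p} > \frac{1}{p(r - p)}, \]
contradicting that lemma. If there are three arms, then $b > \sum_i 1/r_i > 1$. So the degeneration is integral, and we have proved the theorem's claim for trivalent nodes.

Now let $G = GL_n$, so that $\mu$ and $\nu$ are concave lattice polygons. Take the corner of $\mu$ over $a$ as the origin. Let $v_0$ and $v_{g + 1}$ be the nearest lattice points on its two edges, and let $v_0, v_1, \ldots, v_{g + 1}$ be the lattice points of $\nu$ from one to the other. By \eqref{eq:cover}, consecutive ones form bases. So $v_{l - 1} + v_{l + 1} = n_l v_l$ with $n_l \geq 2$, and equality holds exactly where $\nu$ is straight. It remains to check that
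\[ q = \sum_{l = 1}^g n_l x_l^2 - 2\sum_{l = 2}^g x_{l - 1}x_l. \]
We have done this in the integral case. In the fractional case, let $p$ and $p'$ be the distances from $a$ of the nearest $v_l$ on either side, with coordinates $x$ and $x'$ (taken to be $0$ at $v_0$ and $v_{g + 1}$). Then $\theta = 1/(pp')$, so
\[ -\beta^2/\theta = -\frac{p'}{p}x^2 - 2xx' - \frac{p}{p'}x'^2. \]
Adding the contributions \eqref{eq:arm} and comparing first coordinates in $v_{l - 1} + v_{l + 1} = n_l v_l$ gives the claim.

Finally, take any graph on Brieskorn's list. We regard a chain as a star with at most one arm. Let $H_0$ be the adjoint simple group whose diagram has a node $a$ with arms of types $A_{r_i - 1}$, let $\varpi_a^\vee$ be its fundamental coweight at $a$, and let $s = b - \sum_i f_i/r_i > 0$. Let $\gamma$ be the combination of simple coroots whose coefficient is $0$ at $a$, and is the fractional part of $pf_i/r_i$ at distance $p$ on the $i$th arm. Then $s\varpi_a^\vee - \gamma$ pairs integrally with every simple root, so it is a cocharacter of $H_0$. Lift it to a cocharacter $\phi$ of a central extension $G$ of $H_0$ by a torus with simply connected derived group, taking $G = GL_n$ in type $A$. For the degree determined by $\phi$, the coweight $\mu = \phi + \gamma$ is a Harder-Narasimhan type with $I(\mu) = t(\mu) = \{a\}$ and $\langle \alpha_a, \fl{\mu} \rangle = b$. By what we have shown, its minimal degeneration has the given graph.
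\end{proof}

\begin{rmk}
For $GL_n$, the group $W_\mu$ is a product of symmetric groups, one for each edge of $\mu$. It follows that the number of branches $m$ is the product of the lattice lengths of the two edges meeting over $a$. For example, in $SL_4$ the degeneration
\[ \nu = (1, 0, -\tfrac12, -\tfrac12) < \mu = (2, -\tfrac23, -\tfrac23, -\tfrac23) \]
has one branch, the cone over $E \times E$ with polarisation $3x_1^2 - 2x_1x_2 + 3x_2^2$. Chains of length $1$ give cones over $E$ of every degree $\geq 3$. Together with Remark \ref{rmk:subregular}, this shows that simply elliptic singularities of all degrees occur as minimal degenerations.
\end{rmk}

\begin{thebibliography}{Dav19a}

\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957).

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

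\bibitem[Bal]{Bal} D. Balduzzi, \emph{Poisson geometry of parabolic bundles on elliptic curves}, arXiv:math/0607061.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973).

\bibitem[Bri68]{Bri68} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968).

\bibitem[Bri70]{Bri70} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2.

\bibitem[Cam]{Cam} J. Campbell, \emph{A resolution of singularities for Drinfeld's compactification by stable maps}, arXiv:1606.01518.

\bibitem[Cha]{Cha} C.-L. Chai, \emph{Newton polygons as lattice points}, Amer. J. Math. \textbf{122} (2000).

\bibitem[CKS]{CKS} A. Chirvasitu, R. Kanda and S. P. Smith, \emph{The characteristic variety for Feigin and Odesskii's elliptic algebras}, arXiv:1903.11798.

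\bibitem[Dav19]{Dav19} D. Davis, \emph{The elliptic Grothendieck-Springer resolution as a simultaneous log resolution of algebraic stacks}, arXiv:1908.04140.

\bibitem[Dav19a]{Dav19a} D. Davis, PhD thesis, King's College London, 2019.

\bibitem[Dav20]{Dav20} D. Davis, \emph{On subregular slices of the elliptic Grothendieck-Springer resolution}, arXiv:2004.13268.

\bibitem[FO]{FO} B. L. Feigin and A. V. Odesskii, \emph{Vector bundles on elliptic curve and Sklyanin algebras}, arXiv:q-alg/9509021.

\bibitem[Fra16]{Fra16} D. Fr\u{a}\c{t}il\u{a}, \emph{On the stack of semistable $G$-bundles over an elliptic curve}, Math. Ann. \textbf{365} (2016), arXiv:1406.6593.

\bibitem[Fra17]{Fra17} D. Fr\u{a}\c{t}il\u{a}, \emph{Revisiting the moduli space of semistable $G$-bundles over elliptic curves}, arXiv:1703.09959.

\bibitem[FMa]{FMa} R. Friedman and J. W. Morgan, \emph{On the converse to a theorem of Atiyah and Bott}, arXiv:math/0006086.

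\bibitem[FMb]{FMb} R. Friedman and J. W. Morgan, \emph{Holomorphic principal bundles over elliptic curves II: the parabolic construction}, arXiv:math/0006174.

\bibitem[FJLS]{FJLS} B. Fu, D. Juteau, P. Levy and E. Sommers, \emph{Generic singularities of nilpotent orbit closures}, Adv. Math. \textbf{305} (2017).

\bibitem[GSB]{GSB} I. Grojnowski and N. Shepherd-Barron, \emph{Del Pezzo surfaces as Springer fibres for exceptional groups}, Proc. London Math. Soc. (3) \textbf{122} (2021).

\bibitem[HS]{HS} S. Helmke and P. Slodowy, \emph{Loop groups, elliptic singularities and principal bundles over elliptic curves}, Banach Center Publ. \textbf{62} (2003), 87--99.

\bibitem[KiP]{KiP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, 2013.

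\bibitem[KK]{KK} J. Koll\'ar and S. J. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), arXiv:0902.0648.

\bibitem[KP81]{KP81} H. Kraft and C. Procesi, \emph{Minimal singularities in $GL_n$}, Invent. Math. \textbf{62} (1981).

\bibitem[KP82]{KP82} H. Kraft and C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982).

\bibitem[Loo]{Loo} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976).

\bibitem[Sch]{Sch} S. Schieder, \emph{The Harder-Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math. (N.S.) \textbf{21} (2015).

\bibitem[Slo]{Slo} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Mathematics 815, Springer, 1980.

\end{thebibliography}

\end{document}
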